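\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\con}{\mathfrak c}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\Stone}{\mathrm{Stone}}
\newcommand{\Clop}{\mathrm{Clopen}}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\II}{\mathbb I}
\newcommand{\TT}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Prescribing the sequential hierarchy in the space of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
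We determine which chains of sets of measures on a compact space $L$ are cut out by the iterated weak$^*$ sequential closures of the finitely supported measures on a larger compact space $K$. Four necessary conditions turn out to be sufficient, and the hierarchy of $K$ can be made to stop where the prescribed chain stops. If $L$ has weight at most $\con$ and the chain reaches all measures on $L$ in $\alpha<\om_1$ steps, then we can arrange that all measures on $K$ are reached in $\alpha$ steps. For each such $\alpha$ we also construct a universal separable space. All results are theorems of $\mathsf{ZFC}$.
\end{abstract}
\maketitle

\section{Introduction}

For a non-empty compact Hausdorff space $K$ let $P(K)$ be the set of Radon probability measures on $K$ with the weak$^*$ topology, and let $S_0(K)$ consist of its finitely supported members. For $1\leq\alpha<\om_1$ let $S_\alpha(K)$ be the set of limits of convergent sequences from
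\[ S_{<\alpha}(K)=\bigcup_{\beta<\alpha}S_\beta(K). \]
The union $S(K)$ of all these sets is the sequential closure of $S_0(K)$. By a theorem of Niederreiter \cite{Ni}, the members of $S_1(K)$ are the measures which have a uniformly distributed sequence. Two extreme behaviours are well known:
\begin{itemize}
\item $P(K)=S_1(K)$ for $K=2^\con$, and hence for its continuous images \cite[491Q]{Fr};
\item if $K$ is extremally disconnected, then $S(K)$ contains only purely atomic measures \cite[Proposition 1.2]{BS}.
\end{itemize}
Under the continuum hypothesis, Avil\'es, Plebanek and Rodr\'{\i}guez \cite{APR} found a space with $S_1(K)\neq S_3(K)=P(K)$. Borodulin-Nadzieja and Selim then showed in $\mathsf{ZFC}$ that every level can be non-trivial.

\begin{thm}[\cite{BS}]\label{old}
For every $1\leq\alpha<\om_1$ there is a zero-dimensional compact space $K$ with $S_{<\alpha}(K)\neq S_\alpha(K)$ and $S(K)=S_{\alpha+1}(K)$.
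\end{thm}

In their spaces $S(K)\neq P(K)$. They asked whether $\alpha+1$ can be lowered to $\alpha$, and whether one can have $P(K)=S_\alpha(K)$.

These results control the level of one measure, on a space built for that measure. We shall control the levels of all measures on a space given in advance. If $L$ is a closed subspace of $K$, we regard $P(L)$ as a subset of $P(K)$ and call $(S_\alpha(K)\cap P(L))_{\alpha<\om_1}$ the \emph{trace} of $K$ on $L$. Call $H\sub P(L)$ a \emph{band} if it is closed under countable convex combinations and contains every $\nu\in P(L)$ with $\nu\ll\mu$ for some $\mu\in H$. A \emph{hierarchy} on $L$ is a sequence $(H_\alpha)_{\alpha<\om_1}$ of subsets of $P(L)$ such that $H_0=S_0(L)$ and, for each $\alpha\geq1$,
\begin{itemize}
\item[(H1)] $H_\alpha$ is a band;
\item[(H2)] $H_\alpha$ contains the limit of each convergent sequence from $\bigcup_{\beta<\alpha}H_\beta$;
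\item[(H3)] the support of each member of $H_\alpha$ has weight at most $\con$;
\item[(H4)] $H_\alpha$ is closed under limits along countably complete ultrafilters.
\end{itemize}
Condition (H4) is automatic unless the weight of $L$ is at least a measurable cardinal. So for spaces of weight at most $\con$ only (H1) and (H2) matter. Our main results are the following two theorems.

\begin{thm}\label{A}
Let $L$ be any compact space. A sequence $(H_\beta)_{\beta<\om_1}$ is the trace on $L$ of a compact space $K\supseteq L$ if and only if it is a hierarchy. Moreover, $K$ can be chosen so that $S(K)=S_\alpha(K)$ for every $\alpha\geq1$ with $H_\alpha=\bigcup_\beta H_\beta$.
\end{thm}

\begin{thm}\label{B}
Let $L$ be a compact space of weight at most $\con$, let $1\leq\alpha<\om_1$, and let $(H_\beta)_{\beta<\om_1}$ be a hierarchy on $L$ with $H_\alpha=P(L)$. Then this hierarchy is the trace of a compact space $K\supseteq L$ such that $P(K)=S_\alpha(K)$.
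\end{thm}

In both theorems $K$ is zero-dimensional if $L$ is. On the way to Theorem \ref{B} we obtain universal spaces.

\begin{thm}\label{C}
For every $1\leq\alpha<\om_1$ there is a separable compact space $U_\alpha$ such that $P(U_\alpha)=S_\alpha(U_\alpha)$ and every compact space $L$ of weight at most $\con$ embeds in $U_\alpha$ with
\[ S_\beta(U_\alpha)\cap P(L)=S_\beta(L)\qquad\text{for all }\beta<\alpha. \]
\end{thm}

The bound $\con$ in Theorem \ref{C} is optimal, since separable compact spaces have weight at most $\con$.

To illustrate Theorem \ref{B}, take $L=\beta\om$. There every increasing chain of bands containing the Dirac measures satisfies (H2), by the theorem of Grothendieck recalled in Section 2. This gives the following.

\begin{cor}
Let $1\leq\alpha<\om_1$. Let $(\mu_i)_{i\in I}$ be any family of pairwise orthogonal non-atomic members of $P(\beta\om)$, and let $1\leq\alpha_i\leq\alpha$ for $i\in I$. There is a zero-dimensional compact $K\supseteq\beta\om$ such that $P(K)=S_\alpha(K)$ and $\mu_i\in S_{\alpha_i}(K)\setminus S_{<\alpha_i}(K)$ for every $i$.
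\end{cor}

Here $I$ may have cardinality $2^\con$. The case of a single measure already gives both improvements asked for in \cite{BS}.

Section 2 contains general facts about the sets $S_\alpha(K)$. Theorems \ref{A}, \ref{C} and \ref{B} are proved in Sections 3, 4 and 5, respectively.

\section{Bands and traces}

From now on a \emph{measure} is a finite non-negative Radon measure. We say that a measure belongs to a subset of $P(K)$ if it is zero or its normalisation belongs to that subset. We write $\mu\perp H$ if $\mu$ is orthogonal to every member of $H$. The image of $\mu$ under a continuous map $r$ is $r_*\mu$. Taking images preserves each class $S_\alpha$, and every measure lifts along a continuous surjection. A \emph{Stone space} is a zero-dimensional compact space, and elements of a Boolean algebra are identified with clopen subsets of its Stone space.

Principal ultrafilters count as countably complete. By the Ulam--Tarski theorem, if $u$ is a countably complete ultrafilter on a set $J$, then every function from $J$ into a set of size at most $2^\con$ is constant on a member of $u$.

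The first lemma sharpens a result of Plebanek (\cite[Theorem 3.1]{BS}, see also \cite{APR}), which says that $\nu\ll\mu\in S_\alpha(K)$ implies $\nu\in S_{\alpha+1}(K)$.

\begin{lem}\label{band}
For $\alpha\geq1$ the set $S_\alpha(K)$ is a band.
\end{lem}
\begin{proof}
By induction, each $S_\beta(K)$ is closed under finite sums and under multiplication by non-negative continuous functions. Suppose that $\sum_j\|\mu^j\|<\infty$ and $\mu^j=\lim_n\mu^j_n$, where $\mu^j_n\in S_{<\alpha}(K)$ and $\|\mu_n^j\|=\|\mu^j\|$. Then $\sum_{j\leq n}\mu^j_n\to\sum_j\mu^j$, which deals with countable sums.

Now let $\nu=f\mu$, where $\mu=\lim_n\mu_n$ and $\mu_n\in S_{<\alpha}(K)$. Choose continuous $f_j\geq0$ tending to $f$ in $L^1(\mu)$, with $\int|f_{j+1}-f_j|\,d\mu<2^{-j}$. If $j(n)\to\infty$ slowly enough, then $\int|f_{j+1}-f_j|\,d\mu_n<2^{-j}$ for all $j<j(n)$. Hence $\|f_{j(n)}\mu_n-f_j\mu_n\|\leq2^{1-j}$ for $j\leq j(n)$. Since $f_j\mu_n\to f_j\mu$ for each $j$, we get $f_{j(n)}\mu_n\to\nu$.
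\end{proof}

We use the following consequences freely. If $\mu\in S_\alpha(K)$, where $\alpha\geq0$, then so is the restriction of $\mu$ to any Borel set. If $V$ is a retract of $K$, for instance a non-empty clopen set, then $\mu\rest V\in S_\alpha(V)$. If two compact spaces share an open subspace which is a union of compact open sets, then a measure carried by this subspace has the same level in both spaces.

\begin{prop}\label{nec}
Every trace is a hierarchy.
\end{prop}
\begin{proof}
Lemma \ref{band} gives (H1), and (H2) is clear. A member of $S(K)$ is carried by a separable closed set, which gives (H3).

For (H4), let $u$ be a countably complete ultrafilter on $J$ and let $\mu_j\in S_\alpha(K)$ for $j\in J$. We show by induction that $\lim_u\mu_j\in S_\alpha(K)$. If $\alpha=0$, the number of atoms and their masses are constant on a member of $u$, so the limit is finitely supported. Otherwise write $\mu_j=\lim_n\mu_{j,n}$ with $\mu_{j,n}\in S_{\beta(j,n)}(K)$ and $\beta(j,n)<\alpha$. For each $n$ the ordinal $\beta(j,n)$ is constant on a member of $u$, so $\nu_n=\lim_u\mu_{j,n}\in S_{<\alpha}(K)$. For each $f\in C(K)$ the whole sequence $(\mu_{j,n}(f))_n$ is independent of $j$ on a member of $u$. Therefore $\nu_n\to\lim_u\mu_j$.
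\end{proof}

A Boolean algebra has the \emph{countable separation property} if, whenever $a_n\leq b_m$ for all $n,m\in\om$, some $c$ satisfies $a_n\leq c\leq b_m$ for all $n,m$. On the Stone space $X$ of such an algebra, weak$^*$ convergent sequences of measures converge weakly (Grothendieck \cite{Gr} for complete algebras, Seever \cite{Se} in general). In particular $\lim_n\mu_n\ll\sum_n2^{-n}\mu_n$, so all members of $S(X)$ are purely atomic. By Schur's theorem, a convergent sequence of purely atomic measures on $X$ converges in norm.

\begin{lem}\label{fibre}
Let $\Sigma$ be a $\sigma$-algebra of subsets of $J$ and let $X=\Stone(\Sigma)$.
\begin{itemize}
\item[(a)] Let $\Omega$ be compact, $q\colon\Omega\to X$ continuous and $\mu\in S_\beta(\Omega)$. Then $\mu$ is carried by countably many fibres of $q$, and $\mu\rest q^{-1}(u)\in S_\beta(q^{-1}(u))$ for each $u$.
\item[(b)] Let $(\sigma_n)_n$ be a bounded sequence of purely atomic measures on $X$ with $\inf_n\|\sigma_n\|>0$. Suppose that $\sigma_n(\{u\})\to0$ for every countably complete $u\in X$. Then there are $\delta>0$, indices $n_0<n_1<\cdots$ and sets $A_l\in\Sigma$ such that $\sigma_{n_l}(A_l)>\delta$ and each $j\in J$ lies in only finitely many $A_l$.
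\end{itemize}
\end{lem}
\begin{proof}
(a) The measure $q_*\mu$ is purely atomic. Suppose that $\mu_n\to\mu$ with $\mu_n\in S_{<\beta}(\Omega)$. Then $q_*\mu_n\to q_*\mu$ in norm. Given $\varepsilon>0$, take $A\in u$ with $q_*\mu(A\setminus\{u\})<\varepsilon$. The same inequality holds for $q_*\mu_n$ when $n$ is large, and $\mu_n\rest q^{-1}(A)\to\mu\rest q^{-1}(A)$. Hence $\mu_n\rest q^{-1}(u)\to\mu\rest q^{-1}(u)$, and induction applies.

(b) Suppose that $\limsup_n\sigma_n(\{u\})>0$ for some $u$. Then $u$ is not countably complete, and we take $A_l\in u$ decreasing to the empty subset of $J$. If there is no such $u$, then $(\sigma_n)_n$ has no norm convergent subsequence, so by Schur's theorem it is not relatively weakly compact. The Dieudonn\'e--Grothendieck criterion \cite[Chapter VII]{Di} gives $\delta>0$, a subsequence and pairwise disjoint open sets with $\sigma_{n_l}$-measure greater than $\delta$. Shrink these to clopen sets.
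\end{proof}

\begin{lem}\label{product}
Let $\alpha\geq1$ and let $X_j$ $(j\in J)$ be Stone spaces of weight at most $\con$ with $S(X_j)=S_\alpha(X_j)$. Then $\Omega=\Stone(\prod_j\Clop(X_j))$ satisfies $S(\Omega)=S_\alpha(\Omega)$.
\end{lem}
\begin{proof}
By Lemmas \ref{band} and \ref{fibre}(a), it is enough to prove this equality for the fibres of the natural map $\Omega\to\beta J$. The fibre over $u$ is the Stone space of the ultraproduct of the algebras along $u$. If $u$ is countably complete, the ultraproduct is isomorphic to one of the factors, since they have size at most $\con$ and fall into at most $2^\con$ isomorphism types. Otherwise it is $\om_1$-saturated \cite[Theorem 6.1.1]{CK}, and so has the countable separation property.
\end{proof}

The last lemma of this section describes what must happen when a trace is larger than intended.

\begin{lem}\label{test}
Let $(H_\beta)_\beta$ be a hierarchy on a closed subspace $L$ of a compact space $F$, and let $r\colon K\to F$ be continuous, with $K$ compact. Suppose that $\beta$ is the least ordinal such that $(r_*\nu)\rest L\notin H_\beta$ for some $\nu\in S_\beta(K)$. Then $\beta\geq1$, and there are probability measures $\nu_n\in S_{<\beta}(K)$ converging to a measure $\nu$ such that
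\[ r_*\nu\in P(L),\qquad r_*\nu\perp H_\beta,\qquad \inf_n r_*\nu_n(F\setminus L)>0. \]
\end{lem}
\begin{proof}
Clearly $\beta\geq1$. Take a witness $\nu$. By (H1), among the Borel sets $A\sub L$ with $(r_*\nu)\rest A\in H_\beta$ there is one of largest measure. The restriction of $r_*\nu$ to $L\setminus A$ is non-zero and orthogonal to $H_\beta$. Replace $\nu$ by its normalised restriction to $r^{-1}(L\setminus A)$. This is still in $S_\beta(K)$, so it is a limit of probability measures $\nu_n\in S_{<\beta}(K)$. If $r_*\nu_n(F\setminus L)\to0$ along a subsequence, then $(r_*\nu_n)\rest L\to r_*\nu$ along it. The minimality of $\beta$ and (H2) would then give $r_*\nu\in H_\beta$. So it remains to discard finitely many terms.
\end{proof}

\section{Realising a prescribed hierarchy}

In this section we prove Theorem \ref{A}. To each measure which should have level $\alpha$ we attach a space $G_\alpha$ that supplies the approximating sequences.

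Let $\gM$ be the measure algebra of the usual measure on $2^\con$. Let $Z=\Stone(\gM)$ and let $\lambda$ be the corresponding non-atomic measure on $Z$. The space $Z$ is extremally disconnected and has weight $\con$. If the support of $\mu\in P(L)$ has weight at most $\con$, then by Maharam's theorem the measure algebra of $\mu$ has a measure preserving embedding into $\gM$ \cite[\S332]{Fr}. The resulting homomorphism $C(L)\to L^\infty(\mu)\to C(Z)$ gives a continuous map $\pi\colon Z\to L$ with $\pi_*\lambda=\mu$.

For each $2\leq\alpha<\om_1$ fix ordinals $1\leq\alpha[k]<\alpha$ $(k\in\om)$ such that every $\beta<\alpha$ satisfies $\beta\leq\alpha[k]$ for all large $k$.

We define Stone spaces $G_\alpha\supseteq Z$ of weight $\con$ by recursion. This is a variant of the canonical construction of \cite[Section 2]{BS}. First we choose Stone spaces $X_k$ with probability measures $\lambda_k$, and clopen sets $a_k\sub X_k$ for $a\in\gM$.
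\begin{itemize}
\item If $\alpha=1$, embed $Z$ in $2^\con$ and take finitely supported $\lambda_k\in P(2^\con)$ converging to $\lambda$. Let $X_k$ be the support of $\lambda_k$. Extend each $a$ to a clopen $\tilde a\sub2^\con$ and put $a_k=\tilde a\cap X_k$.
\item If $\alpha\geq2$, let $X_k=G_{\alpha[k]}$ and $\lambda_k=\lambda$, and choose $a_k$ with $a_k\cap Z=a$.
\end{itemize}
Now let
\[ \gG_\alpha=\Big\{(V_k)_k\in\prod_k\Clop(X_k)\colon \lambda_k(V_k\triangle a_k)\to0\text{ for some }a\in\gM\Big\} \]
and $G_\alpha=\Stone(\gG_\alpha)$. The element $a$ is unique, and $\lambda_k(V_k)\to\lambda(a)$. The map $(V_k)_k\mapsto a$ is a homomorphism onto $\gM$ with kernel
\[ \cN_\alpha=\{(V_k)_k\colon\lambda_k(V_k)\to0\}. \]
Thus $Z$ is a subspace of $G_\alpha$, and its complement is the union of the clopen sets in $\cN_\alpha$. The $X_k$ are disjoint clopen subsets of this complement, which we call the \emph{blocks} of $G_\alpha$.

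\begin{prop}\label{G}
Let $1\leq\alpha<\om_1$.
\begin{itemize}
\item[(a)] $\lambda\in S_\alpha(G_\alpha)$, $\lambda\perp S_{<\alpha}(G_\alpha)$ and $S(G_\alpha)=S_\alpha(G_\alpha)$.
\item[(b)] Let $(\tau_n)_n$ be a bounded sequence in $S_{<\beta}(G_\alpha)$ such that $\tau_n(Z)=0$, $\inf_n\|\tau_n\|>0$ and $\tau_n(V)\to0$ for every $V\in\cN_\alpha$. Then $\tau_n(G_\alpha\setminus\bigcup_kX_k)\to0$, every cluster point $\tau$ of $(\tau_n)_n$ satisfies $\tau\ll\lambda$, and $\alpha\leq\beta$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $\alpha$ and begin with (b). Countably many sets $V^l\in\cN_\alpha$ carry all the $\tau_n$. Put $V_k=\bigcup_{l\leq l(k)}V^l_k$, where $l(k)\to\infty$ so slowly that $V=(V_k)_k\in\cN_\alpha$. Each $V^l\setminus V$ is covered by finitely many blocks. Hence $\tau_n(G_\alpha\setminus\bigcup_kX_k)\leq\tau_n(V)\to0$.

Next, given $\delta>0$, all large $l$ have the following property:
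\begin{equation}\label{hump}
\sum_{k\geq l}\tau_n(V_k)\leq\delta\quad\text{if }n\geq l,\ V_k\in\Clop(X_k)\text{ and }\lambda_k(V_k)\leq1/l\text{ for }k\geq l.
\end{equation}
Indeed, a failure for $l$ is witnessed by finitely many $k\geq l$. If there were infinitely many failures, we could choose infinitely many with disjoint sets of indices $k$. Together they would give $V\in\cN_\alpha$ with $\tau_n(V)>\delta$ for infinitely many $n$.

A cluster point $\tau$ is carried by $Z$. If $\lambda(a)<1/l$, then $\lambda_k(a_k)\leq1/l$ for large $k$. Since $\tau_n(X_k)\to0$ for each $k$, the first paragraph and \eqref{hump} give $\tau(a)\leq\delta$. By regularity, $\tau\ll\lambda$.

Suppose that $\beta<\alpha$. Then $\alpha\geq2$. For large $k$ we have $\beta\leq\alpha[k]$, so by (a) for $\alpha[k]$ each $\tau_n\rest X_k$ is orthogonal to $\lambda_k$. For large $l$, \eqref{hump} therefore yields $\sum_{k\geq l}\tau_n(X_k)\leq\delta$ for all $n\geq l$. Thus $\|\tau_n\|\to0$, a contradiction.

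We turn to (a). Since $\lambda_k\to\lambda$, we have $\lambda\in S_\alpha(G_\alpha)$. For $1\leq\beta<\alpha$ let $H_\beta$ be the band of purely atomic members of $P(Z)$. For $\beta\geq\alpha$ let it be the band generated by these and $\lambda$. By Grothendieck's theorem this defines a hierarchy on $Z$. We claim that $\nu\rest Z\in H_\beta$ for all $\beta$ and all $\nu\in S_\beta(G_\alpha)$.

Otherwise take $\beta$ and $\nu_n\to\nu$ from Lemma \ref{test}, with $r$ the identity, and apply (b) to $\nu_n\rest(G_\alpha\setminus Z)$. We get $\beta\geq\alpha$ and a non-zero $\tau\leq\nu$ with $\tau\ll\lambda$, contrary to $\nu\perp H_\beta$.

It follows that $\lambda\perp S_{<\alpha}(G_\alpha)$, and that $\nu\rest Z\in S_\alpha(G_\alpha)$ for all $\nu\in S(G_\alpha)$. Finally, $\cN_\alpha$ is an ideal of the full product $\prod_k\Clop(X_k)$, so $G_\alpha\setminus Z$ is an open subspace of the Stone space of this product. By Lemma \ref{product}, $\nu\rest(G_\alpha\setminus Z)\in S_\alpha(G_\alpha)$ as well.
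\end{proof}

We now attach many of these spaces to a compact space $L$ at once. Let $J$ be a non-empty set of pairs $j=(\alpha_j,\mu_j)$, where $1\leq\alpha_j<\om_1$ and $\mu_j\in P(L)$ has support of weight at most $\con$. Choose continuous $\pi_j\colon Z\to L$ with $(\pi_j)_*\lambda=\mu_j$.

For Section 5 we need control of the weight, so we introduce one more parameter. Let $\theta$ be a large regular cardinal. Let $M$ be an elementary submodel of $H(\theta)$ which is closed under countable sequences, includes $C(L)$ as a subset, and contains $L$, $J$, $(\pi_j)_j$ and the construction of $(G_\alpha)_\alpha$. For Theorem \ref{A} we shall just take $M=H(\theta)$. Since $2^\om\sub M$, every member of $M$ of size at most $\con$ is a subset of $M$. Put
\[ \Sigma=M\cap\mathcal P(J),\qquad \gA=M\cap\prod_{j\in J}\gG_{\alpha_j},\qquad \cI=M\cap\prod_{j\in J}\cN_{\alpha_j}. \]
Then $\Sigma$ is a $\sigma$-algebra which embeds naturally in $\gA$. Let $\Omega=\Stone(\gA)$ and let $q\colon\Omega\to\Stone(\Sigma)$ be the dual map. The set $R=\Omega\setminus\bigcup\cI$ is the Stone space of $\gA/\cI\cong M\cap\gM^J$.

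By elementarity, a bounded family $(f_j)_j\in M\cap C(Z)^J$ is a uniform limit of step functions over $M\cap\gM^J$, and so defines a member of $C(R)$. Hence $f\mapsto(f\circ\pi_j)_j$ is a unital homomorphism $C(L)\to C(R)$, dual to a continuous map $\pi\colon R\to L$. The \emph{fan} over $J$ is the compact Hausdorff space
\[ F=\Omega\cup_\pi L, \]
obtained from the disjoint sum by identifying each $x\in R$ with $\pi(x)$. It contains $L$, has weight at most $|M|$, and $F\setminus L=\Omega\setminus R$. Members of $\cI$ are clopen in $F$, and clopen subsets of $L$ extend to clopen subsets of $F$. So $F$ is zero-dimensional if $L$ is. Let $F_k\in\cI$ be the element whose $j$th coordinate is the $k$th block of $G_{\alpha_j}$.

Let $u$ be a countably complete ultrafilter on $\Sigma$. A function in $M$ from $J$ into a set of size at most $\con$ is constant on a member of $u$, as one sees by composing it with an injection into $2^\om$ that belongs to $M$. Call this constant its \emph{$u$-value}. Let $\alpha_u$ be the $u$-value of $(\alpha_j)_j$, and let $\mu_u\in P(L)$ be such that $\mu_u(f)$ is the $u$-value of $(\mu_j(f))_j$ for every $f\in C(L)$.

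Taking $u$-values maps $\gA$ onto $\gG_{\alpha_u}$ and $\cI$ onto $\cN_{\alpha_u}$. Its kernel consists of the clopen sets which miss $q^{-1}(u)$. We may therefore identify
\[ q^{-1}(u)=G_{\alpha_u},\qquad R\cap q^{-1}(u)=Z, \]
and the blocks of this fibre are the sets $F_k\cap q^{-1}(u)$. On this copy of $Z$ the function $f\circ\pi$ is the $u$-value of $(f\circ\pi_j)_j$. Thus $\pi_*\lambda=\mu_u$ and $\mu_u\in S_{\alpha_u}(F)$. For the principal ultrafilters we obtain
\begin{equation}\label{wanted}
\mu_j\in S_{\alpha_j}(F)\qquad(j\in J).
\end{equation}
The next proposition says that these fibres are the only way of approaching $L$ from outside.

\begin{prop}\label{fan}
Suppose that probability measures $\nu_n\in S_{<\beta}(F)$ converge to $\nu\in P(L)$ and that $\inf_n\nu_n(F\setminus L)>0$. Then there is a countably complete ultrafilter $u$ on $\Sigma$ such that
\[ \alpha_u\leq\beta,\qquad \nu\not\perp\mu_u,\qquad \limsup_n\nu_n\Big(q^{-1}(u)\cap\bigcup_kF_k\Big)>0. \]
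\end{prop}
\begin{proof}
The measures $\tau_n=\nu_n\rest(F\setminus L)$ belong to $S_{<\beta}(\Omega)$, and $\tau_n(V)\to0$ for every $V\in\cI$. Suppose that $\tau_n(q^{-1}(u))\to0$ for every countably complete $u$. Apply Lemma \ref{fibre}(b) to the measures $q_*\tau_n$. By regularity there are $V^l\in\cI$ with $V^l\sub q^{-1}(A_l)$ and $\tau_{n_l}(V^l)>\delta$. For each $j$ only finitely many of the sets $V^l_j$ are non-empty, so $V_j=\bigcup_lV^l_j\in\cN_{\alpha_j}$. As $M$ is closed under countable sequences, $V=(V_j)_j\in\cI$. But $\tau_{n_l}(V)>\delta$ for all $l$, a contradiction.

So for some countably complete $u$ the measures $\tau_n\rest q^{-1}(u)$ have norms bounded away from zero along a subsequence. By Lemma \ref{fibre}(a), Proposition \ref{G}(b) applies to this subsequence in $G_{\alpha_u}$. It gives the first and third assertions, and a non-zero cluster point $\tau\ll\lambda$. Then $\pi_*\tau\leq\nu$ and $\pi_*\tau\ll\mu_u$, which gives the second.
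\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity is Proposition \ref{nec}. Given a hierarchy, let $\alpha\geq1$ be least with $H_\alpha=\bigcup_\beta H_\beta$, and let $\alpha=\om_1$ if there is no such ordinal. Let $K$ be the fan over
\[ J=\{(\beta,\mu)\colon1\leq\beta<\om_1,\ \beta\leq\alpha,\ \mu\in H_\beta\} \]
with $M=H(\theta)$. By \eqref{wanted}, $H_\beta\sub S_\beta(K)$ for all $\beta$.

Conversely, $\nu\rest L\in H_\beta$ whenever $\nu\in S_\beta(K)$. Otherwise Lemma \ref{test} and Proposition \ref{fan} give $\beta$, a measure $\nu\perp H_\beta$ and a countably complete ultrafilter $u$ on $J$ with $\alpha_u\leq\beta$ and $\nu\not\perp\mu_u$. This is impossible, because $\mu_u\in H_{\alpha_u}\sub H_\beta$ by (H4). So $K$ has the required trace.

Finally, let $\alpha<\om_1$ and $\nu\in S(K)$. We have just seen that $\nu\rest L\in H_\alpha\sub S_\alpha(K)$. Proposition \ref{G}(a) and Lemma \ref{product} give $S(\Omega)=S_\alpha(\Omega)$, so $\nu\rest(K\setminus L)\in S_\alpha(K)$ too.
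\end{proof}

If there is a measurable cardinal $\kappa$, then (H4) cannot be omitted. On $L=\beta(\kappa\times\om)$ let $\mu_\xi$ be the copy of a fixed non-atomic member of $P(\beta\om)$ on the closure of $\{\xi\}\times\om$. For all $\alpha\geq1$ let $H_\alpha$ be the band generated by the $\mu_\xi$ and the Dirac measures. Then (H1)--(H3) hold. However, the limit of the $\mu_\xi$ along a free countably complete ultrafilter is non-atomic and orthogonal to each $\mu_\xi$.

\section{Truncating the sequential hierarchy}

In this section we enlarge a space so that all measures are reached in $\alpha$ steps, while nothing changes below level $\alpha$. Let $\II$ be either $[0,1]$ or $\{0,1\}$. The second choice gives the zero-dimensional versions of the results.

Together with the spaces $U_\alpha$ we construct Stone spaces $B_\alpha$ of weight $\con$ with the following property:
\begin{itemize}
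\item[$(*)_\alpha$] every Stone space $L$ of weight at most $\con$ embeds in $B_\alpha$ so that $S_\beta(B_\alpha)\cap P(L)=S_\beta(L)$ for all $\beta<\alpha$.
\end{itemize}
We fix such an embedding of $Z$ and regard $\lambda$ as a measure on $B_\alpha$. As the members of $S(Z)$ are purely atomic, $\lambda\perp S_{<\alpha}(B_\alpha)$.

Let $B_1=2^\con$ and $U_1=[0,1]^\con$. Suppose that $\alpha\geq2$ and that $B_\beta$ satisfying $(*)_\beta$ is given for $1\leq\beta<\alpha$. Let $\Lambda_k$ be a copy of $B_{\alpha[k]}$, and let $\Lambda=\{*\}\cup\bigsqcup_k\Lambda_k$ be the one-point compactification of their sum.

Let $A$ be a compact space of any weight. Let $\cE$ be a family of at most $\con$ continuous functions $A\to\II$ which contains $1$ and is closed under finite minima. Let $\Gamma$ be the set of all sequences $\gamma=(h_k,V_k)_k$ such that
\[ h_k\in\cE,\qquad h_{k+1}\leq h_k,\qquad V_k\in\Clop(\Lambda_k),\qquad\lambda(V_k)\to1. \]
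Then $|\Gamma|\leq\con$. For $\gamma\in\Gamma$ define an upper semicontinuous function on $A\times\Lambda$ by
\[ g_\gamma(x,w)=h_k(x)\chi_{V_k}(w)\quad(w\in\Lambda_k),\qquad g_\gamma(x,*)=\inf_kh_k(x). \]
Consider the compact space
\[ T=T_\alpha(A,\cE)=\{(x,w,z)\in A\times\Lambda\times\II^\Gamma\colon z_\gamma\leq g_\gamma(x,w)\text{ for all }\gamma\}. \]
Write $T^k$ and $T^*$ for its parts where $w\in\Lambda_k$ and $w=*$, and $p$ for the projection to $A$. Adjoining free coordinates in this way is in the spirit of Bell's construction \cite{Be} of ccc non-separable spaces. Diagonal arguments with sequences of clopen sets like $(V_k)_k$ appear in both \cite{APR} and \cite{BS}.

Say that $\cE$ \emph{determines} a closed set $L\sub A$ if for each $x\notin L$ some $h\in\cE$ equals $1$ on $L$ and $0$ at $x$. Let $\Gamma_L$ consist of those $\gamma$ for which every $h_k$ equals $1$ on $L$. We embed $L$ in $T$ by $x\mapsto(x,*,\chi_{\Gamma_L})$.

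\begin{prop}\label{lower}
If $\cE$ determines $L$, then $S_\beta(T)\cap P(L)=S_\beta(L)$ for all $\beta<\alpha$.
\end{prop}
\begin{proof}
For $\gamma,\gamma'\in\Gamma_L$ write $\gamma'\preceq\gamma$ if $h'_k\leq h_k$ and $V'_k\sub V_k$ for all large $k$. Every sequence $(\gamma^n)_n$ in $\Gamma_L$ has a lower bound: take $h_k=\min_{n\leq k}h^n_k$ and $V_k=\bigcap_{n\leq n(k)}V^n_k$, where $n(k)\to\infty$ slowly. A statement holds \emph{for small $\gamma$} if it holds for all $\gamma\in\Gamma_L$ below some member of $\Gamma_L$. Countably many such statements hold simultaneously for small $\gamma$.

The coordinate function $z_\gamma$ equals $1$ on the copy of $L$ when $\gamma\in\Gamma_L$. So it suffices to prove the following.

\begin{claim}
If $\beta<\alpha$ and $\nu\in S_\beta(T)$ is carried by $T^*$, then $p_*(z_\gamma\nu)\in S_\beta(L)$ for small $\gamma$.
\end{claim}

If $x\notin L$, then $g_\gamma(x,*)=0$ for small $\gamma$. This settles the case $\beta=0$.

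Let $\beta\geq1$ and $\nu=\lim_n\nu_n$ with $\nu_n\in S_{<\beta}(T)$. Since $\nu_n(T^k)\to0$ for each $k$, we may pass to a subsequence and assume that $\sum_{k<n}\nu_n(T^k)\to0$. For large $k$ we have $\beta\leq\alpha[k]$, so the projection of each $\nu_n\rest T^k$ to $\Lambda_k$ is orthogonal to $\lambda$. For these $k$ choose a clopen $V_k\sub\Lambda_k$ such that
\[ \lambda(V_k)>1-2^{-k}\quad\text{and}\quad\nu_n(\{w\in V_k\})<2^{-k}\text{ for all }n\leq k. \]
For the other $k$ let $V_k=\Lambda_k$. If $\gamma\preceq(1,V_k)_k$, then for large $n$
\[ \int_{T\setminus T^*}z_\gamma\,d\nu_n\leq\sum_{k<n}\nu_n(T^k)+\sum_{k\geq n}2^{-k}. \]
The right-hand side tends to $0$, so $z_\gamma(\nu_n\rest T^*)\to z_\gamma\nu$. By the inductive hypothesis, for small $\gamma$ all the measures $p_*(z_\gamma(\nu_n\rest T^*))$ lie in $S_{<\beta}(L)$. Their limit $p_*(z_\gamma\nu)$ then lies in $S_\beta(L)$.
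\end{proof}

Take $A=\II^\con$ and let $\cE$ consist of all continuous functions $A\to\II$. This family has size $\con$ and determines every closed set. We call the resulting space $B_\alpha$ if $\II=\{0,1\}$, and $U_\alpha$ if $\II=[0,1]$. Proposition \ref{lower} gives $(*)_\alpha$, so the recursion continues.

For the upper bound, return to a general $T=T_\alpha(A,\cE)$. There is a retraction
\[ \psi_k\colon A\times\Lambda_k\times\II^\Gamma\to T^k,\qquad \psi_k(x,w,z)=\big(x,w,(\min\{z_\gamma,g_\gamma(x,w)\})_\gamma\big). \]
If $(x,*,z)\in T^*$ and $\gamma=(h_k,V_k)_k$, then the $\gamma$th coordinate of $\psi_k(x,w,z)$ equals $z_\gamma$ for every $w\in V_k$. As $\lambda(V_k)\to1$, we obtain the following by testing on functions that depend on finitely many coordinates $z_\gamma$.
\begin{itemize}
\item[$(\dagger)$] Let $E$ be compact and let $\sigma$ be a measure on $(T^*)^m\times E$. Let $\sigma_k$ be the measure on $(T^k)^m\times E$ which is the image of $\sigma\otimes\lambda^m$ under the map applying $((x,*,z),w)\mapsto\psi_k(x,w,z)$ in each of the $m$ factors. Then $\sigma_k\to\sigma$ in $T^m\times E$.
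\end{itemize}

Let $\cC_\delta$ be the class of continuous images of finite products of spaces $B_\beta$ with $1\leq\beta\leq\delta$. It is closed under finite products and contains $\II^\con$ and all compact metrisable spaces. For $\beta\geq1$ call a compact space $A$ \emph{$\beta$-tame} if
\[ P(A\times E)=S_\delta(A\times E)\quad\text{whenever }\beta\leq\delta<\om_1\text{ and }E\in\cC_\delta. \]
This property passes to continuous images of $A$ and to $\II^\con\times A$.

\begin{prop}\label{upper}
\emph{(a)} If $E\in\cC_\delta$, then $P(E)=S_\delta(E)$.

\emph{(b)} Suppose that $A$ is a countable union of closed sets $A_i$, each of which is $\beta_i$-tame for some $\beta_i<\alpha$. Then $T=T_\alpha(A,\cE)$ satisfies $P(T)=S_\alpha(T)$.
\end{prop}
\begin{proof}
(a) For $\delta=1$ this is Fremlin's theorem quoted in Section 1. For $\delta\geq2$ we use induction. It suffices to consider $B_\delta^n\times E'$, where $E'\in\cC_\beta$ and $\beta<\delta$. The space $B_\delta$ is the union of its parts $T^*$ and $T^k$, and $\psi_k$ shows that $T^k\in\cC_{\delta[k]}$. By Lemma \ref{band} we need only consider a measure carried by $(T^*)^m\times E''$, where $E''\in\cC_{\beta'}$ and $\beta'<\delta$. By $(\dagger)$ it is a limit of measures on the spaces $(T^k)^m\times E''$, to which the inductive hypothesis applies.

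(b) The set $T^k\cap p^{-1}(A_i)$ is a continuous image of $A_i\times\Lambda_k\times\II^\Gamma$. So every measure on it lies in $S_{<\alpha}(T)$. By $(\dagger)$, every measure on $T^*\cap p^{-1}(A_i)$ is a limit of such measures. Apply Lemma \ref{band}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The case $\alpha=1$ is Fremlin's theorem. Let $\alpha\geq2$. The cube $[0,1]^\con$ is $1$-tame by Proposition \ref{upper}(a), so $P(U_\alpha)=S_\alpha(U_\alpha)$ by (b). Proposition \ref{lower} provides the embeddings. Each $T^k$ is separable, by induction and the continuity of $\psi_k$, and $\bigcup_kT^k$ is dense by $(\dagger)$.
\end{proof}

\section{Hierarchies which exhaust the space of measures}

We now prove Theorem \ref{B}. One cannot simply apply Theorem \ref{C} to the space from Theorem \ref{A}, because its weight is too large. A fan built from a model of size $\con$ is small enough. However, its $\sigma$-algebra may have many countably complete ultrafilters $u$, and these may produce unwanted measures $\mu_u$. We remove them with an auxiliary space. Let $O=(\om\times2^\con)\cup\{\infty\}$ be the one-point compactification of $\om\times2^\con$.

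\begin{thm}\label{Y}
Let $\emptyset\neq J\sub2^\con$ and $2\leq\alpha<\om_1$. There are a Stone space $Y$, a continuous map $d\colon Y\to O$ and a point $o\in d^{-1}(\infty)$ with the following properties.
\begin{itemize}
\item[(1)] For each $j\in J$ there are points $y^j_k\to o$ with $d(y^j_k)=(k,j)$.
\item[(2)] Suppose that $1\leq\beta<\alpha$ and that probability measures $\nu_n\in S_{<\beta}(Y)$ converge to a measure carried by $d^{-1}(\infty)$. Then $\nu_n(d^{-1}(\om\times\{s\}))\to0$ for every $s\in2^\con\setminus J$.
\item[(3)] $Y$ is a countable union of closed sets, each $\beta$-tame for some $\beta<\alpha$.
\end{itemize}
\end{thm}

We first show how this completes the argument.

\begin{proof}[Proof of Theorem \ref{B}]
Take $\II=\{0,1\}$ if $L$ is zero-dimensional and $\II=[0,1]$ otherwise. If $\alpha=1$, let $K=\II^\con$. So let $\alpha\geq2$, and let $F$ be the fan over
\[ J=\{(\beta,\mu)\colon1\leq\beta<\alpha,\ \mu\in H_\beta\} \]
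built from a model $M$ of size $\con$. We may assume that $F\sub\II^\con$.

Enumerate $\alpha\times C(L)$ as $((\delta_\xi,f_\xi))_{\xi<\con}$. Code a pair $(\beta,\mu)\in\alpha\times P(L)$ by the characteristic function of $\{\xi\colon\beta=\delta_\xi,\ \mu(f_\xi)>0\}$. This coding is injective, and through it we regard $J$ as a subset of $2^\con$. Each coordinate of the code is $\Sigma$-measurable on $J$. So every $u\in\Stone(\Sigma)$ has a limit $s(u)\in2^\con$, which depends continuously on $u$. If $u$ is countably complete, then $s(u)$ is the code of $(\alpha_u,\mu_u)$.

Define a continuous map $c\colon F\to O$ by $c(x)=(k,s(q(x)))$ for $x\in F_k$, and $c(x)=\infty$ outside $\bigcup_kF_k$. Take $Y$, $d$ and $o$ from Theorem \ref{Y} and put
\[ K_0=\{(x,y)\in F\times Y\colon c(x)=d(y)\}. \]
Identify $L$ with $L\times\{o\}$. We claim that
\begin{equation}\label{K0}
S_\beta(K_0)\cap P(L)=H_\beta\qquad(\beta<\alpha).
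\end{equation}

Let $j\in J$, and let $X_k$ be the blocks in the fibre of the principal ultrafilter at $j$. The measure $\lambda_k\otimes\delta_{y^j_k}$ lives on $X_k\times\{y^j_k\}\sub K_0$ and lies in $S_{<\alpha_j}(K_0)$. These measures converge to $\mu_j\otimes\delta_o$. This proves the inclusion $\supseteq$.

Suppose that the other inclusion fails. Apply Lemma \ref{test} to the projection $r\colon K_0\to F$. We obtain $\beta<\alpha$ and $\nu_n\to\nu$ with $r_*\nu\in P(L)$ and $r_*\nu\perp H_\beta$. Let $u$ be given by Proposition \ref{fan} for the measures $r_*\nu_n$. Since $\alpha_u\leq\beta$ and $r_*\nu\not\perp\mu_u$, we have $\mu_u\notin H_{\alpha_u}$, that is, $s(u)\notin J$. On the other hand,
\[ \limsup_n\nu_n\big(\{(x,y)\in K_0\colon d(y)\in\om\times\{s(u)\}\}\big)>0. \]
The projection of $\nu$ to $Y$ is carried by $d^{-1}(\infty)$, so this contradicts (2). Thus \eqref{K0} holds.

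Finally let $A=\II^\con\times Y$. Let $\cE$ consist of the functions $(x,y)\mapsto h(x,d(y))$, where $h\colon\II^\con\times O\to\II$ is continuous. Then $|\cE|\leq\con$, and $\cE$ determines $K_0$ because the graph of $c$ is closed. Put $K=T_\alpha(A,\cE)$. By (3) and Proposition \ref{upper}(b), $P(K)=S_\alpha(K)$. By Proposition \ref{lower} and \eqref{K0}, $K$ has the required trace on $L$.
\end{proof}

The space $Y$ is built by the familiar device of stepping up from $\con$ to $2^\con$ with the first difference function. Its structure is that of a resolution in the sense of Fedorchuk.

Let $\TT=2^{\leq\con}$ be the tree of binary sequences of length at most $\con$. Write $|t|$ for the length of $t$, $[t]$ for the set of its extensions, and $\Delta(t,t')$ for the first coordinate at which two incomparable nodes differ. We give $\TT$ the coarse wedge topology, generated by the sets $[t]$ with $|t|$ a successor and by their complements. It is a Stone space, and every $[t]$ is closed. Measures on such trees are studied in \cite{So}. We need the following fact.

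\begin{lem}\label{tree}
A non-atomic measure $\sigma$ on $\TT$ is carried by countably many compact metrisable sets, each contained in a single level of $\TT$.
\end{lem}
\begin{proof}
For $\varepsilon>0$, antichains of nodes with $\sigma([t])>\varepsilon$ have bounded size, so these nodes lie on finitely many branches. Hence there are $y_n\in2^\con$ $(n\in\om)$ such that each $t$ with $\sigma([t])>0$ is an initial segment of some $y_n$. The initial segments of $y_n$ form a copy of the scattered space $\con+1$, which is $\sigma$-null. So $\sigma$ is carried by the set $D$ of points of its support that are not initial segments of any $y_n$.

Let $\Theta=\{\Delta(y_m,y_n)\colon y_m\neq y_n\}$. If $t\in D$ and $\xi<|t|$, then $t\rest(\xi+1)\sub y_m$ for some $m$. Thus the ordinals $\Delta(t,y_n)$ are cofinal in $|t|$ and have no largest element, so they all belong to $\Theta$. Therefore $D$ meets only countably many levels. Their heights have countable cofinality, so these levels are Borel. Likewise, distinct members of $D$ on the same level first differ at a member of $\Theta$. So on each level the continuous map $t\mapsto t\rest\Theta$ is injective on $D$. The lemma follows by inner regularity.
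\end{proof}

\begin{proof}[Proof of Theorem \ref{Y}]
Identify the ordinal $\con$ with the real line and let $N$ be the Stone space of the Borel $\sigma$-algebra. It has weight $\con$. Its countably complete points are just the isolated points $\xi<\con$. Let $N^*$ be the set of all other points.

Embed $N$ in $B_{\alpha[k]}$ as in $(*)_{\alpha[k]}$, and form a Stone space $N_k$ by gluing a second copy of $N$ to $B_{\alpha[k]}$ along $N^*$. From now on $N$ and $\xi$ refer to this second copy. So $N_k$ consists of its retract $B_{\alpha[k]}$ and the isolated points $\xi<\con$, and $N\cap B_{\alpha[k]}=N^*$. Using the retraction and $(*)_{\alpha[k]}$, we see that
\begin{equation}\label{atomic}
\tau\rest N^*\text{ is purely atomic for every }\tau\in S_{<\alpha[k]}(N_k).
\end{equation}

Let $\cW$ be the set of all sequences $W=(W_k)_k$ of clopen sets $W_k\sub N_k$ such that each $\xi<\con$ lies in only finitely many $W_k$. Then $|\cW|=\con$. Put $Q=2^\cW$ and define embeddings $e_k\colon N_k\to Q$ by $e_k(b)(W)=\chi_{W_k}(b)$. For each $\xi$ we have $e_k(\xi)\to0$, and we set $e_\om(\xi)=0$. Put $D_k=e_k(B_{\alpha[k]})$ for $k<\om$, and $D_\om=Q$.

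Let $\tilde Y$ be the set of all
\[ (k,s,t,\varphi)\in(\om+1)\times2^\con\times\TT\times Q^{2^\con} \]
such that
\begin{itemize}
\item $t\sub s$;
\item $\varphi(y)=e_k(\Delta(t,y))$ for every $y\in2^\con$ which does not extend $t$;
\item $\varphi$ is constant on $\{y\in2^\con\colon t\sub y\}$, with value in $D_k$.
\end{itemize}
The factor $2^\con$ has its usual product topology.

\begin{claim}
$\tilde Y$ is closed.
\end{claim}

Let a net $(k_i,s_i,t_i,\varphi_i)$ in $\tilde Y$ converge to $(k,s,t,\varphi)$. Each initial segment of $t$ of successor length is eventually contained in $t_i\sub s_i$. Hence $t\sub s$. For the same reason, if $y$ does not extend $t$, then eventually $\Delta(t_i,y)=\Delta(t,y)$, which gives the second condition.

Let $y\neq y'$ extend $t$ and let $v$ be their longest common initial segment. Eventually $t_i\notin[v^\frown0]\cup[v^\frown1]$, and then $\varphi_i(y)=\varphi_i(y')$. So $\varphi(y)=\varphi(y')$.

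Finally, suppose that $k<\om$, $t\sub y$ and $\varphi(y)\notin D_k$. Then $\varphi(y)$ is an isolated point $e_k(\xi)$ of $e_k(N_k)$, so eventually $\Delta(t_i,y)=\xi$. This is a clopen condition on $t_i$ which $t$ does not satisfy, a contradiction. The claim is proved.

\medskip
Let $Y$ be the image of $\tilde Y$ in $O\times Q^{2^\con\setminus J}$ under the map which sends $(k,s)$ to $\infty$ when $k=\om$, forgets $t$, and restricts $\varphi$ to $2^\con\setminus J$. Let $d$ be the projection to $O$ and let $o=(\infty,0)$.

\medskip\noindent
\emph{Property} (1). Let $y^j_k$ be the image of any point $(k,j,j,\varphi)\in\tilde Y$. Its coordinate at $y\notin J$ is $e_k(\Delta(j,y))$, which tends to $0$. So $y^j_k\to o$, and in particular $o\in Y$.

\medskip\noindent
\emph{Property} (2). Suppose that it fails for $s\notin J$. For each $k$ we have $\nu_n(d^{-1}(\{k\}\times2^\con))\to0$. After passing to a subsequence we therefore find $\varepsilon>0$ and pairwise disjoint finite sets $I_n\sub\{k\colon\beta\leq\alpha[k]\}$ with $\nu_n(d^{-1}(I_n\times\{s\}))>2\varepsilon$.

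On the clopen set $d^{-1}(\{k\}\times2^\con)$ the formula $e_k^{-1}(\varphi(s))$ defines a continuous map into $N_k$. For $k\in I_n$ let $\tau_k\in S_{<\beta}(N_k)$ be the image of $\nu_n\rest d^{-1}(k,s)$ under this map. On $d^{-1}(k,s)$ we have $\varphi(s)\in D_k$, because $t\sub s$. So $\tau_k$ is carried by $B_{\alpha[k]}$.

We show that there are $W\in\cW$ and $\delta>0$ such that
\begin{equation}\label{catch}
\sum_{k\in I_n}\tau_k(W_k)>\delta\quad\text{for infinitely many }n.
\end{equation}
If $\sum_{k\in I_n}\tau_k(N_k\setminus N)>\varepsilon$ for infinitely many $n$, regularity gives such sets $W_k$ disjoint from $N$. Otherwise, for large $n$ the measures $\sigma_n=\sum_{k\in I_n}\tau_k\rest N^*$, regarded as measures on $N$, have norm at least $\varepsilon$. They are purely atomic by \eqref{atomic} and vanish at all countably complete points. Take $n_l$ and $A_l$ from Lemma \ref{fibre}(b). Choose $W_k$ with $W_k\cap N=A_l$ for $k\in I_{n_l}$, and let $W_k=\emptyset$ for all other $k$. This proves \eqref{catch}.

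Fix $m>1/\delta$ and split the set of $n$ in \eqref{catch} into infinite sets $P_1,\dots,P_m$. Let $W^i\in\cW$ agree with $W$ at the indices in $\bigcup_{n\in P_i}I_n$ and be empty elsewhere. The clopen subsets
\[ O_i=\{\varphi(s)(W^i)=1\text{ and }\varphi(s)(W^{i'})=0\text{ for all }i'\neq i\} \]
of $Y$ are pairwise disjoint, and $\nu_n(O_i)>\delta$ for $n\in P_i$. So the limit of $(\nu_n)_n$ gives each of them measure at least $\delta$. This is impossible for a probability measure.

\medskip\noindent
\emph{Property} (3). Fix $k\leq\om$ and let $\tilde Y_k$ be the corresponding part of $\tilde Y$. Let $\beta=\alpha[k]$ if $k<\om$, and $\beta=1$ if $k=\om$, so that $D_k\in\cC_\beta$. It suffices to show that $\tilde Y_k$ is $\beta$-tame.

Let $\delta\geq\beta$, let $E\in\cC_\delta$, and let $\nu$ be a measure on $\tilde Y_k\times E$. The fibre of this space over a single $t\in\TT$ is homeomorphic to $2^{\con\setminus|t|}\times D_k\times E\in\cC_\delta$. By Proposition \ref{upper}(a) and Lemma \ref{band} we may thus assume that the projection of $\nu$ to $\TT$ is non-atomic. By Lemma \ref{tree} we may also assume that this projection is carried by a compact metrisable set $\Pi$ of nodes of one length $\eta$.

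Let $X$ be the part of $\tilde Y_k\times E$ over $\Pi$, let $E'=2^{\con\setminus\eta}\times E$, and consider the continuous surjection
\[ \rho\colon X\to\Pi\times E',\qquad \rho(k,s,t,\varphi,x)=\big(t,s\rest(\con\setminus\eta),x\big). \]
Over each set $\{t\}\times E'$ the map $\rho$ has a continuous section, obtained by fixing a value in $D_k$.

Moreover, a measure on $\Pi\times E'$ with non-atomic projection to $\Pi$ has only one lift to $X$. Indeed, suppose that $f\in C(X)$ depends on $\varphi$ only through $\varphi(y_1),\dots,\varphi(y_n)$. Then $f$ is constant on every fibre of $\rho$ with $t\notin\{y_1\rest\eta,\dots,y_n\rest\eta\}$. So all lifts give $f$ the same integral, and such functions are dense in $C(X)$.

We now show by induction on $\zeta$ that every $\sigma\in S_\zeta(\Pi\times E')$ has a lift in $S_\zeta(X)$. This is clear for $\zeta=0$. For $\zeta\geq1$ write $\sigma=\sigma'+\sum_t\sigma_t$, where the sum is countable, $\sigma_t$ is the restriction of $\sigma$ to the retract $\{t\}\times E'$, and $\sigma'$ has non-atomic projection to $\Pi$. The sections lift the measures $\sigma_t$ to members of $S_\zeta(X)$. By Lemma \ref{band}, $\sigma'$ is the limit of a sequence from $S_{<\zeta}(\Pi\times E')$, whose terms have lifts in $S_{<\zeta}(X)$. Every cluster point of these lifts is a lift of $\sigma'$, so by uniqueness they converge. Adding the pieces completes the induction.

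Since $\Pi\times E'\in\cC_\delta$, we have $\rho_*\nu\in S_\delta(\Pi\times E')$. Its only lift is $\nu$, so $\nu\in S_\delta(X)$. This proves (3) and Theorem \ref{Y}.
\end{proof}

Theorem \ref{A} needs no restriction on $L$ or on the length of the hierarchy, but our proof of Theorem \ref{B} uses both. We do not know whether they can be removed.

\begin{prob}
Does Theorem \ref{B} hold for compact spaces $L$ of arbitrary weight?
\end{prob}

\begin{prob}
Let $L$ have weight at most $\con$ and let $(H_\beta)_\beta$ be a hierarchy on $L$ with $\bigcup_{\beta<\om_1}H_\beta=P(L)$. Is it the trace of a compact space $K$ with $P(K)=S(K)$?
\end{prob}

\end{document}
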